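\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\V}{\mathcal{V}}
\newcommand{\gen}[1]{\langle #1 \rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{On products of permutation polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baumeister, Haase, Nill and Paffenholz proved that a permutation polytope is
combinatorially a product exactly when its group is a direct product of
subgroups with disjoint supports. We derive this theorem in a few lines from
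the fact that faces of a product are products of faces. We also give a short,
computer-free proof of their classification of permutation polytopes of
dimension at most four.
\end{abstract}

\maketitle

\section*{Introduction}

The permutation matrices of a group $G \leq S_n$ are the vertices of a polytope
$P(G)$, the permutation polytope of $G$. The best known example is the Birkhoff
polytope $B_n = P(S_n)$. Guralnick and Perkinson \cite{GP06} determined the
dimension and the edges of $P(G)$ in general. Baumeister, Haase, Nill and
Paffenholz \cite{BHNP09} then studied how much of $G$ can be read off from the
face lattice. Their first main theorem, \cite[Thm.~3.5]{BHNP09}, turns any
combinatorial product structure of $P(G)$ into a decomposition of the
permutation group. With its help they classified permutation polytopes up to
dimension four.

Their proof of the product theorem starts from the description in \cite{GP06}
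of the smallest face containing two given vertices. It uses the central
symmetry of this face to compare vertex numbers of further faces, and then
distinguishes cases according to the supports of three permutations. Their
classification starts from Aichholzer's computer enumeration of
$0/1$-polytopes, see \cite{Aic00}.

Products have also been studied among general $0/1$-polytopes. Kaibel and Wolff
\cite{KW00} show that the simple ones are Cartesian products of simplices.
Recently, Higashitani, Padrol and Sanyal \cite{HPS26} proved that every
$0/1$-polytope is a Cartesian product of Minkowski indecomposable ones, by
following edge deformations across $2$-faces. For their application to
permutation polytopes they quote the product theorem of \cite{BHNP09}.

\subsection*{Main results}
Section~\ref{sec:notation} fixes notation and records two basic facts about
faces.

In Section~\ref{sec:products} we prove the product theorem,
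Theorem~\ref{product}, from these two facts alone. The idea is that the
permutations fixing a point $i$ form a face, and so do the permutations
moving~$i$. A product set can be cut into two product sets only along one of
its factors. Hence one of the two factors fixes $i$. The argument involves no
edges, $2$-faces, cycle decompositions or central symmetry, and it applies to
all $0/1$-polytopes, see Corollary~\ref{zeroone}.

In Section~\ref{sec:classification} we reprove the classification
\cite[Thm.~4.1]{BHNP09} as Theorem~\ref{classification}. The list turns out to
consist of one group for each partition of the dimension, together with four
exceptions. No enumeration of polytopes or of groups is needed. The separate
list of low-dimensional \emph{faces} in \cite{BHNP09} is not treated here.

\subsubsection*{Remark on sources}
In Section~\ref{sec:products}, the choice of the sets $H_1,H_2$ and the final
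count follow \cite{BHNP09}. Faces cut out by matrix entries occur in
\cite{GP06} and \cite{BHNP09}. The fact about product sets is folklore, familiar
from the rectangles of communication complexity. The simplification comes from
applying it to the two faces given by a single entry.
A classification through characters is suggested in \cite[Rem.~4.2]{BHNP09},
and set aside because it is hard to decide which sets of characters come from
permutation representations. For abelian groups these sets are unions of
subgroups of the character group. This is used for cyclic groups in
\cite[\S2.2]{BHNP11} and for an example in \cite[\S3.2]{BG13}. Numbers in
citations refer to the arXiv versions.

\section{Polytopes and permutation groups}\label{sec:notation}

\subsection{Polytopes}
We use the terminology of \cite{Zie95} and write $\V(P)$ for the vertex set of a
polytope $P$. The empty set and $P$ itself count as faces. A combinatorial
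equivalence is an isomorphism of face lattices. It induces a bijection of the
vertices under which the vertex sets of faces correspond to each other.

We need the following two facts.
\begin{itemize}
\item[(F1)] If a linear functional takes only the values $0$ and $1$ on
$\V(P)$, then each of its two level sets in $\V(P)$ is the vertex set of a face.
\item[(F2)] The faces of $\Delta_1 \times \Delta_2$ are the products
$F_1 \times F_2$, where $F_j$ is a face of $\Delta_j$.
\end{itemize}
In (F1), a non-empty level set is the set of vertices where the functional is
minimal or maximal. For (F2), note that $f_1(x_1)+f_2(x_2)$ is maximal exactly
where both summands are.

\subsection{Permutation polytopes}
Let $[n] := \{1,\ldots,n\}$. We regard $g \in S_n$ as a permutation matrix, so
that $g_{ii}=1$ if $g$ fixes $i$, and $g_{ii}=0$ otherwise. The identity is
denoted by $e$. For a subgroup $G \leq S_n$ put
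$P(G) := \conv(G) \subset \R^{n \times n}$. The elements of $G$ are vertices of
the unit cube, so $\V(P(G)) = G$.

The \emph{support} $\supp(H)$ of a subset $H \subseteq S_n$ consists of the
points moved by some element of $H$. It equals the support of the generated
subgroup $\gen{H}$. Two subgroups with disjoint supports commute and intersect
trivially, so they generate their direct product.

\section{Products}\label{sec:products}

\subsection{The product theorem}

\begin{theorem}[Baumeister, Haase, Nill, Paffenholz]\label{product}
Let $G \leq S_n$, and let $\Delta_1,\Delta_2$ be polytopes. Then $P(G)$ is
combinatorially equivalent to $\Delta_1 \times \Delta_2$ if and only if $G$ has
subgroups $H_1,H_2$ with the following properties:
\begin{itemize}
\item[(a)] $P(H_j)$ is combinatorially equivalent to $\Delta_j$ for $j=1,2$,
\item[(b)] $\supp(H_1) \cap \supp(H_2) = \emptyset$,
\item[(c)] $G = H_1 \times H_2$.
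\end{itemize}
\end{theorem}

Write $V_j := \V(\Delta_j)$. Given a combinatorial equivalence between a
polytope $P$ and $\Delta_1 \times \Delta_2$, we use it to identify $\V(P)$ with
$V_1 \times V_2$.

\begin{lemma}\label{onefactor}
Let $P$ be combinatorially equivalent to $\Delta_1 \times \Delta_2$, and let $f$
be a linear functional taking only the values $0$ and $1$ on $\V(P)$. Then
$f(v_1,v_2)$ depends only on $v_1$ or only on $v_2$.
\end{lemma}

\begin{proof}
By (F1) and (F2), the vertices with $f=0$ form a set $A_1 \times A_2$, and those
with $f=1$ form a set $B_1 \times B_2$. These sets are disjoint, so
$A_j \cap B_j = \emptyset$ for some $j$. If $v_j \in A_j$, then
$(v_1,v_2) \notin B_1 \times B_2$, so $f(v_1,v_2)=0$. If $v_j \notin A_j$, then
$(v_1,v_2) \notin A_1 \times A_2$, so $f(v_1,v_2)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{product}]
Suppose that $P(G)$ is combinatorially equivalent to $\Delta_1 \times \Delta_2$.
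Identify $G$ with $V_1 \times V_2$, write $e=(e_1,e_2)$, and put
\[
H_1 := V_1 \times \{e_2\}, \qquad H_2 := \{e_1\} \times V_2 .
\]
By (F2), $H_j$ is the vertex set of a face combinatorially equivalent to
$\Delta_j$, which is (a).

Let $i \in [n]$. By Lemma~\ref{onefactor}, the entry $g_{ii}$ is constant on
$H_1$ or on $H_2$. Both sets contain $e$, so the constant is $1$. Thus $i$ is
fixed by all of $H_1$ or by all of $H_2$, which is (b).

It follows that $G$ contains the direct product $\gen{H_1} \times \gen{H_2}$,
and therefore
\[
|G| = |H_1|\,|H_2| \leq |\gen{H_1}|\,|\gen{H_2}| \leq |G| .
\]
Equality holds throughout, so $H_1$ and $H_2$ are subgroups and (c) holds.

Conversely, assume (a)--(c), and number the points of $\supp(H_1)$ first. For
$h_j \in H_j$ the matrix $h_1h_2$ is block diagonal, with one block recording
$h_1$ and the other recording $h_2$. Hence $P(G)$ is affinely equivalent to
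$P(H_1) \times P(H_2)$, and so combinatorially equivalent to
$\Delta_1 \times \Delta_2$.
\end{proof}

\subsection{$0/1$-polytopes}
Lemma~\ref{onefactor} does not involve a group. It therefore yields a statement
about every polytope with vertices in $\{0,1\}^N$, in particular about every
face of a permutation polytope.

\begin{corollary}\label{zeroone}
Let $P \subset \R^N$ be a $0/1$-polytope combinatorially equivalent to
$\Delta_1 \times \Delta_2$. Then there is a decomposition $[N] = I_1 \sqcup I_2$
such that $P = P_1 \times P_2$, where $P_j \subset \R^{I_j}$ is a $0/1$-polytope
combinatorially equivalent to $\Delta_j$.
\end{corollary}

\begin{proof}
Let $I_1$ consist of the coordinates that depend only on $v_1$, and let $I_2$ be
the complement. By Lemma~\ref{onefactor}, the vertex labeled $(v_1,v_2)$ equals
$(p_1(v_1),p_2(v_2))$ for certain maps $p_j \colon V_j \to \{0,1\}^{I_j}$. So
$P = P_1 \times P_2$ with $P_j := \conv p_j(V_j)$. For any $v_2$, the face with
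vertex set $V_1 \times \{v_2\}$ is $P_1 \times \{p_2(v_2)\}$. Hence $P_1$ is
combinatorially equivalent to $\Delta_1$, and likewise $P_2$ to $\Delta_2$.
\end{proof}

\begin{example}
Theorem~\ref{product} fails for arbitrary finite matrix groups. The four
rotation matrices of the plane by multiples of $\pi/2$ are the vertices of a
square, but they form a cyclic group of order four.
\end{example}

\section{Classification in low dimensions}\label{sec:classification}

\subsection{Effective equivalence}
For a real representation $\rho$ of a finite group $G$, let
$P(\rho) := \conv \rho(G)$. Let $X(\rho)$ be the set of non-trivial irreducible
complex characters occurring in $\rho$. We write $X(G)$ if $\rho$ is the defining
representation of a permutation group. The following notions come from
\cite[\S2]{BHNP09}.

\begin{definition}
Let $\ker^\circ \rho \subseteq \R[G]$ be the space of all $\sum_g c_g g$ with
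$\sum_g c_g = 0$ and $\sum_g c_g \rho(g) = 0$. Call $\rho'$ an \emph{affine
quotient} of $\rho$ if $\ker^\circ\rho \subseteq \ker^\circ\rho'$.
Representations $\rho_1,\rho_2$ of $G$ are \emph{stably equivalent} if
$\rho_1 \oplus \rho_1' \cong \rho_2 \oplus \rho_2'$ for some affine quotients
$\rho_j'$ of $\rho_j$. Two permutation groups are \emph{effectively equivalent}
if some isomorphism between them makes their defining representations stably
equivalent.
\end{definition}

The next lemma is known, see \cite[Thm.~3.2]{GP06} and \cite[\S2.1]{BHNP09}. We
prove it in order to rely only on textbook character theory \cite{Ser77}.

\begin{lemma}\label{characters}
We have
\begin{equation}\label{dim}
\dim P(\rho) = \sum_{\chi \in X(\rho)} \chi(e)^2 .
\end{equation}
Moreover, $\rho_1$ and $\rho_2$ are stably equivalent if and only if
$X(\rho_1) = X(\rho_2)$. In that case $P(\rho_1)$ and $P(\rho_2)$ are affinely
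equivalent.
\end{lemma}

\begin{proof}
The algebra $\C[G]$ is a direct sum of matrix algebras $M_\chi$ of dimension
$\chi(e)^2$, one for each irreducible character $\chi$. As $\ker^\circ\rho$ is
the kernel of $\rho \oplus 1$ on $\R[G]$, its complexification is the sum of the
$M_\chi$ with $\chi \notin X(\rho) \cup \{1\}$. It is also the space of affine
dependencies among the points $\rho(g)$. Hence
$\dim P(\rho) = |G| - 1 - \dim \ker^\circ\rho$, which gives \eqref{dim}.

The same description shows that $\rho'$ is an affine quotient of $\rho$ exactly
when $X(\rho') \subseteq X(\rho)$. So stable equivalence implies
$X(\rho_1) = X(\rho_2)$. For the converse, take $\rho_1' = \rho_2$ and
$\rho_2' = \rho_1$. In this case the points $\rho_1(g)$ and the points
$\rho_2(g)$ have the same affine dependencies, so $\rho_1(g) \mapsto \rho_2(g)$
extends to an affine equivalence.
\end{proof}

\subsection{Permutation polytopes of dimension at most four}
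For a partition $\lambda = (\lambda_1,\ldots,\lambda_r)$, let $C_\lambda$ be the
group generated by $r$ disjoint cycles of lengths
$\lambda_1+1,\ldots,\lambda_r+1$. Further, put
\[
K := \gen{(12)(34),(13)(24)}, \qquad
E := \gen{(12)(34),(34)(78),(56)(78)} .
\]
The group $K$ acts regularly on four points. The group $E$ consists of the
products of an even number of the transpositions $(12),(34),(56),(78)$.

\begin{theorem}[Baumeister, Haase, Nill, Paffenholz]\label{classification}
A permutation group $G$ with $d := \dim P(G) \leq 4$ is effectively equivalent to
exactly one of the following groups:
\[
C_\lambda \ \ (\lambda \text{ a partition of } d), \qquad
K, \qquad K \times \gen{(56)}, \qquad E, \qquad S_3 .
\]
Their polytopes are given in Table~\ref{table}.
\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c|l|l|l}
$d$ & Group & Isomorphism type & Polytope \\ \hline\hline
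$0$ & $C_{\emptyset}$ & trivial & point \\ \hline
$1$ & $C_{(1)}$ & $\Z/2\Z$ & segment \\ \hline
$2$ & $C_{(2)}$ & $\Z/3\Z$ & triangle \\
    & $C_{(1,1)}$ & $(\Z/2\Z)^2$ & square \\ \hline
$3$ & $C_{(3)}$ & $\Z/4\Z$ & tetrahedron \\
    & $C_{(2,1)}$ & $\Z/6\Z$ & triangular prism \\
    & $C_{(1,1,1)}$ & $(\Z/2\Z)^3$ & cube \\
    & $K$ & $(\Z/2\Z)^2$ & tetrahedron \\ \hline
$4$ & $C_{(4)}$ & $\Z/5\Z$ & $4$-simplex \\
    & $C_{(3,1)}$ & $\Z/4\Z \times \Z/2\Z$ & prism over tetrahedron \\
    & $C_{(2,2)}$ & $(\Z/3\Z)^2$ & product of two triangles \\
    & $C_{(2,1,1)}$ & $\Z/6\Z \times \Z/2\Z$ & prism over triangular prism \\
    & $C_{(1,1,1,1)}$ & $(\Z/2\Z)^4$ & $4$-cube \\
    & $K \times \gen{(56)}$ & $(\Z/2\Z)^3$ & prism over tetrahedron \\
    & $E$ & $(\Z/2\Z)^3$ & $4$-crosspolytope \\
    & $S_3$ & $S_3$ & $B_3$
\end{tabular}
\medskip
\caption{The effective equivalence classes with $d \leq 4$}\label{table}
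\end{table}

\begin{proof}
Let $X := X(G)$. Since the defining representation is faithful, the kernels of
the characters in $X$ intersect trivially.

\smallskip
\emph{The non-abelian case.} Some $\chi \in X$ has degree at least two. By
\eqref{dim}, $X = \{\chi\}$ and $\chi(e)=2$, so $\chi$ is faithful. Choose an
orbit with more than one point, and let $U$ be the stabilizer of one of its
points. By Frobenius reciprocity, the permutation character of this orbit is
$1 + m\chi$, where $m \in \{1,2\}$ is the dimension of the fixed space of $U$ in
the representation affording $\chi$. So $G$ acts faithfully on this orbit, which
has $2m+1$ points.

If $m=2$, then $U \subseteq \ker\chi = \{e\}$ and $|G|=5$, which is impossible.
Hence $m=1$, and the action on the orbit identifies $G$ with $S_3$, and $1+\chi$
with the natural permutation character. By Lemma~\ref{characters}, $G$ is
effectively equivalent to $S_3$.

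\smallskip
\emph{The abelian case.} Now $X$ generates the character group $\widehat G$, and
$|X| = d$. By Lemma~\ref{characters} and duality of finite abelian groups, the
effective equivalence class of $G$ and the isomorphism type of the pair
$(\widehat G,X)$ determine each other. An orbit with stabilizer $U$ contributes
exactly the characters that are trivial on $U$. So $X \cup \{1\}$ is a union of
subgroups of $\widehat G$.

Let $Z_1,\ldots,Z_r$ be the maximal ones among the non-trivial cyclic subgroups
contained in $X \cup \{1\}$. They cover $X$ and have order at most five. Any two
of them intersect trivially. Otherwise, by maximality, neither has prime order,
so both have order four and $|X| \geq 5$. Thus the numbers
$\lambda_j := |Z_j|-1$ form a partition $\lambda$ of $d$.

If $\widehat G$ is the direct product of the $Z_j$, then $(\widehat G,X)$ is
isomorphic to the pair of $C_\lambda$. The product is direct if $r \leq 2$. It is
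also direct if $\lambda = (2,1,1)$, since the two involutions generate a group of
order prime to three.

In the remaining case $\lambda$ is $(1,1,1)$ or $(1,1,1,1)$, and $X$ is a
linearly dependent set of three or four non-zero vectors spanning the
$\F$-vector space $\widehat G$. A minimal dependency involves three or four of
them. So, in multiplicative notation, $X$ is one of
\[
\{a,b,ab\}, \qquad \{a,b,ab,c\}, \qquad \{a,b,c,abc\},
\]
where the letters that occur form a basis of $\widehat G$. The first two pairs
are those of $K$ and $K \times \gen{(56)}$. The third is that of $E$, whose four
orbits give four sign characters with the single relation that their product is
trivial.

The listed abelian groups are pairwise inequivalent, because they are told apart
by $\lambda$, by whether the product of the $Z_j$ is direct, and by the size of a
minimal dependency.

\smallskip
\emph{The polytopes.} In a group acting regularly, no two matrices have a
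non-zero entry in the same position, so the polytope is a simplex. Together with
the if-part of Theorem~\ref{product}, this gives the polytopes of $C_\lambda$,
$K$ and $K \times \gen{(56)}$. Identify $P(C_{(1,1,1,1)})$ affinely with
$[-1,1]^4$, sending $e$ to $(1,1,1,1)$. Then the elements of $E$ become
\[
\pm(1,1,1,1), \quad \pm(1,1,-1,-1), \quad \pm(1,-1,1,-1), \quad \pm(1,-1,-1,1).
\]
The four vectors are orthogonal, so $P(E)$ is a crosspolytope. Finally,
$P(S_3)=B_3$ has dimension four by \eqref{dim}.
\end{proof}

\begin{thebibliography}{BHNP11}

\bibitem[Aic00]{Aic00}
O.~Aichholzer, \emph{Extremal properties of $0/1$-polytopes of dimension $5$},
in: Polytopes -- Combinatorics and Computation, DMV Sem.~29, Birkh\"auser, 2000,
111--130.

\bibitem[BG13]{BG13}
B.~Baumeister and M.~Gr\"uninger, \emph{On permutation polytopes -- notions of
equivalence}, arXiv:1301.2080.

\bibitem[BHNP09]{BHNP09}
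B.~Baumeister, C.~Haase, B.~Nill and A.~Paffenholz, \emph{On permutation
polytopes}, Adv. Math. \textbf{222} (2009), 431--452, arXiv:0709.1615.

\bibitem[BHNP11]{BHNP11}
B.~Baumeister, C.~Haase, B.~Nill and A.~Paffenholz, \emph{Permutation polytopes
of cyclic groups}, arXiv:1109.0191.

\bibitem[GP06]{GP06}
R.~M.~Guralnick and D.~Perkinson, \emph{Permutation polytopes and indecomposable
elements in permutation groups}, J. Combin. Theory Ser.~A \textbf{113} (2006),
1243--1256.

\bibitem[HPS26]{HPS26}
A.~Higashitani, A.~Padrol and R.~Sanyal, \emph{Indecomposability of
$0/1$-polytopes}, arXiv:2605.22594.

\bibitem[KW00]{KW00}
V.~Kaibel and M.~Wolff, \emph{Simple $0/1$-polytopes}, European J. Combin.
\textbf{21} (2000), 139--144.

\bibitem[Ser77]{Ser77}
J.-P.~Serre, \emph{Linear Representations of Finite Groups}, Graduate Texts in
Mathematics~42, Springer, 1977.

\bibitem[Zie95]{Zie95}
G.~M.~Ziegler, \emph{Lectures on Polytopes}, Graduate Texts in Mathematics~152,
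Springer, 1995.

\end{thebibliography}

\end{document}
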